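\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\def\C{\mathbb C}
\def\D{\mathbb D}
\def\F{\mathcal F}
\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem~A}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{\bf Picard values of the product $ff^{(k)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{figure}[b]
\rule[-2.5truemm]{5cm}{0.1truemm}\\[2mm]
{\footnotesize {\it Mathematics Subject Classification (2020)}:
Primary 30D35; Secondary 30D45, 34M05.\par
{\it Key words and phrases.} meromorphic function, Picard exceptional value, differential monomial, normal family.\par}
\end{figure}

\begin{quotation}
\noindent{\bf Abstract:} We prove that $ff^{(k)}$ takes every finite nonzero value infinitely often whenever $f$ is a transcendental meromorphic function and $k\ge2$. This confirms a conjecture of Yang, Yang and Wang, for entire and for meromorphic functions, with no restriction on growth, zeros or poles. The proof determines the limits of an auxiliary function which is holomorphic wherever $ff^{(k)}$ omits the value in question.
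\end{quotation}

\section{Introduction and main results}

A number $a$ is a Picard exceptional value of a function meromorphic in $\C$ if the function takes the value $a$ only finitely often. A transcendental function can have two finite exceptional values, but its products with its derivatives are more rigid. Hayman \cite{Hayman} showed that $f^nf'$ has no finite nonzero exceptional value if $f$ is transcendental and $n\ge3$, and he later conjectured that this holds for all $n\geq1$. Mues \cite{Mues} settled $n=2$, and Clunie \cite{Clunie} settled $n=1$ for entire functions. The last case is due to Bergweiler and Eremenko \cite{BE}, Chen and Fang \cite{CF}, and Zalcman (see \cite{Zalcman}).

\begin{thmA}
If $f$ is a transcendental meromorphic function, then $ff'$ takes every finite nonzero value infinitely often.
\end{thmA}

For higher derivatives, the same conclusion is known for $f(f^{(k)})^n$ with $n\ge2$ \cite{YYW,ZS} and for $f^2f^{(k)}$ \cite{HG}. In these cases a repeated factor produces multiple zeros, which Nevanlinna theory can exploit. The product $ff^{(k)}$ has no repeated factor. The conjecture that it, too, takes every finite nonzero value infinitely often goes back to Yang, Yang and Wang \cite{YYW}; see also \cite{YH}. Yang and Hu \cite{YH} showed that for an entire function of finite order it can fail for at most one $k$. Wang \cite{Wang} proved it under conditions on the zeros of $f$, and Langley \cite{Langley} proved it for entire $f$ and $k=2$. To our knowledge it has remained open for entire functions when $k\ge3$, and for meromorphic functions when $k\ge2$. We prove it in all cases.

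\begin{thm}\label{main}
Let $f$ be a transcendental meromorphic function in $\C$, let $k\ge2$, and let $a\in\C\setminus\{0\}$. Then $ff^{(k)}-a$ has infinitely many zeros.
\end{thm}

Theorems A and \ref{main}, applied to $f$ and its derivatives, give the following.

\begin{corollary}
Let $f$ be a transcendental meromorphic function and $0\le j<l$. Then $f^{(j)}f^{(l)}$ has no finite nonzero Picard exceptional value.
\end{corollary}

\begin{corollary}
Let $k\ge1$ and $a\neq0$, let $S\not\equiv0$ be rational, and let $h$ be entire. Then the equation $ff^{(k)}=a+Se^h$ has no transcendental meromorphic solution.
\end{corollary}

Our method resembles in part that of Liao and Wu \cite{LW} for Schwarzian differential equations. They compare Laurent expansions to form a quotient in which all poles cancel, and they show by a growth estimate that this entire function degenerates. They treat Picard exceptional values by rescaling near points of large modulus. Like them, we rescale near such points. We work with the quotients
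\begin{equation}\label{GR}
G=\frac1{F-1},\qquad R=\frac{f^2}{F-1},\qquad\text{where }F=ff^{(k)}.
\end{equation}
The function $R$ is a nonlinear analogue of the quotient $f/f^{(k)}$ used by Frank \cite{Frank}. The lemma on the logarithmic derivative does not bound its growth, and the next result takes the place of that lemma.

Fix $k\ge2$. For a domain $\Omega$, let $\F(\Omega)$ be the family of meromorphic functions $f\not\equiv0$ in $\Omega$ with $ff^{(k)}\ne1$. For a sequence $f_n$ we write $F_n,G_n,R_n$ for the functions \eqref{GR}. We allow $f_n$ to be defined, and to satisfy $F_n\neq1$, only on domains that exhaust $\Omega$.

\begin{thm}\label{local}
Let $f_n\in\F(\Omega)$ and $t_n\to+\infty$. Suppose that $t_n^{-1}\log|R_n|$ converges in $L^1_{\rm loc}(\Omega)$ to a subharmonic function $v$ which is positive at some point. Then $v$ is positive and harmonic in $\Omega$. Moreover, along a subsequence, there are constants $c_n\ge1$ and a holomorphic function $y\not\equiv0$ in $\Omega$ such that either
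\begin{itemize}
\item[(i)] $c_n=1$ and $yy^{(k)}=1$, or
\item[(ii)] $c_n\to\infty$ and $y$ is a polynomial of degree less than $k$,
\end{itemize}
and $f_n/c_n\to y$ locally uniformly in $\Omega\setminus y^{-1}(0)$.
\end{thm}

\begin{remark}
The use of subharmonic limits in value distribution theory follows Eremenko and Sodin \cite{ES}. The choice of discs in Section \ref{sec-main} is a variant of Lewis's lemma \cite{Lewis}, and Lemma \ref{count} was suggested by a counting lemma of Benjamini and Schramm \cite{BS}.
\end{remark}

\section{Preliminaries}

We write $\D(z,r)$ for an open disc, $\D=\D(0,1)$, and $dA$ for area measure. We use the standard notation of Nevanlinna theory.

Let $f\in\F(\Omega)$. At a pole of $f$ of order $m$, the function $F$ has a pole of order $2m+k$. Hence $G$, $fG$ and $R$ are holomorphic in $\Omega$. The zeros of $G$ are the poles of $f$, the zeros of $R$ are the zeros and poles of $f$, and $G=-1$ at the zeros of $f$. Also,
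\begin{equation}\label{ode}
f^{(k)}=\frac1f+\frac fR.
\end{equation}
For $\rho>0$, the \emph{rescaled function} $\rho^{-k/2}f(z_0+\rho z)$ has the auxiliary functions $F(z_0+\rho z)$, $G(z_0+\rho z)$ and $\rho^{-k}R(z_0+\rho z)$.

We need three known results.

\begin{lemma}[Zalcman--Pang; see \cite{Zalcman}]\label{ZP}
Let a family of zero-free holomorphic functions fail to be normal, and let $\alpha\ge0$. Then there are $f_n$ in the family, points $z_n$ and $\rho_n\to0^+$ such that $\rho_n^{-\alpha}f_n(z_n+\rho_nz)$ converges locally uniformly to a nonconstant entire function of order at most $2$.
\end{lemma}

\begin{lemma}[Bergweiler--Langley \cite{BL}]\label{BL}
Let $k\ge2$. The functions $f'/f$, where $f$ is meromorphic in a given domain and $f$ and $f^{(k)}$ have no zeros there, form a normal family.
\end{lemma}

\begin{lemma}[{\cite[\S3.2]{Hormander}, \cite[\S5.4]{Ransford}}]\label{sub}
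Let $v_n$ and $v$ be subharmonic in a domain.
\begin{itemize}
\item[(a)] If $v_n$ is locally uniformly bounded above, then either $v_n\to-\infty$ locally uniformly, or a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function.
\item[(b)] If $v_n\to v$ in $L^1_{\rm loc}$, then $\nabla v_n\to\nabla v$ in $L^1_{\rm loc}$, and $\limsup\max_Ev_n\le\max_Ev$ for compact $E$. The convergence is locally uniform on open sets where the $v_n$ are harmonic.
\item[(c)] If $v(\zeta)>\alpha$, then the small radii $s$ for which $v<\alpha$ somewhere on $|z-\zeta|=s$ form a set of finite logarithmic measure.
\end{itemize}
\end{lemma}

We also use the extension of Montel's theorem which says that meromorphic functions omitting two given finite values and having only multiple poles form a normal family. It follows from Zalcman's lemma and the second main theorem.

\begin{lemma}\label{normal}
Let $a\ne0$. The zero-free holomorphic functions with $ff^{(k)}\neq a$ in a given domain form a normal family. There is $c=c(k,a)>0$ such that, if the domain is $\D(z,\delta)$ and $|f(z)f^{(k)}(z)|\ge1/2$, then $|f(z)|\ge c\,\delta^{k/2}$.
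\end{lemma}

\begin{proof}
If the family is not normal, Lemma \ref{ZP} with $\alpha=k/2$ gives a limit $g=e^q$, where $q$ is a nonconstant polynomial. Then $gg^{(k)}=pe^{2q}$ with a polynomial $p\not\equiv0$. This function takes the value $a$, contrary to Hurwitz's theorem. For the second assertion, rescale to $\D$. If $f_n(0)\to0$, then $f_n\to0$ by normality and Hurwitz's theorem, and so $F_n(0)\to0$.
\end{proof}

\begin{remark}\label{poly}
Suppose that $f_n$ are holomorphic in a domain, and that $f_n\to\infty$ and $f_n^{(k)}/f_n\to0$ locally uniformly. Put $c_n=\sum_{j<k}|f_n^{(j)}(z_0)|$ for a fixed $z_0$. Along a subsequence the initial values of $f_n/c_n$ converge. Continuous dependence for linear equations then shows that $f_n/c_n$ converges to a polynomial of degree less than $k$. This polynomial has no zeros in the domain, by Hurwitz's theorem.
\end{remark}

\begin{lemma}\label{est}
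Let $w\in\{2,3\}$ and $f_n\in\F(\D)$. Suppose that $F_n\ne w$ in $\D$, $F_n(0)\to\infty$ and $|R_n(0)|\ge1$. Then $F_n\to\infty$ locally uniformly in $\D$, and the sequences $f_n'(0)/f_n(0)$ and $R_n'(0)/R_n(0)^2$ are bounded.
\end{lemma}

\begin{proof}
We may pass to subsequences freely. The $F_n$ form a normal family, so we may assume that they converge, and that $|F_n|\ge2$ in a fixed disc about $0$. In that disc $f_n$ and $f_n^{(k)}$ have no zeros. By Lemma \ref{BL} we may assume that $L_n=f_n'/f_n\to L$ there. Put
$$Q_n=\frac{f_n^{(k)}}{f_n}=\frac{F_n}{(F_n-1)R_n},$$
so that $|Q_n(0)|\le2$.

The function $Q_n/L_n^k-1$ is a fixed polynomial, without constant term, in $1/L_n$ and its derivatives. If $L\equiv\infty$, it follows that $Q_n(0)\to\infty$, which is false.

Suppose that $L$ has a pole at $0$. Then $f_n$ has poles tending to $0$, and the residue of $L$ at $0$ is negative. In a punctured disc $Q_n$ tends to a holomorphic function $Q$. If $Q\equiv0$, then $L$ is the logarithmic derivative of a polynomial, which the residue excludes. So the holomorphic functions $1/Q_n$ converge on a small circle about $0$, and hence inside it. They vanish at the poles of $f_n$, so again $Q_n(0)\to\infty$.

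Thus $L$ is holomorphic at $0$, and $f_n$ has no poles in a fixed neighbourhood of $0$. Since $F_n(0)\to\infty$, the limit of $F_n$ is identically $\infty$. Finally, $L_n$ and $1/R_n=Q_n(1-1/F_n)$ converge to holomorphic functions near $0$, which gives the two bounds.
\end{proof}

The next two lemmas concern the equation $yy^{(k)}=\lambda$, which is the limit of \eqref{ode}.

\begin{lemma}\label{compare}
Let $\gamma$ be a circle bounding a closed disc $\overline\Delta$. Let $c_n\ge1$ and $c_n^{-2}\to\lambda$, and let $y$ be a zero-free holomorphic solution of $yy^{(k)}=\lambda$ near $\overline\Delta$. Let $f_n$ be holomorphic near $\gamma$, with $\eta_n=\max_\gamma|1/R_n|\to0$, and suppose that $f_n/c_n\to y$ near one point of $\gamma$. Then for large $n$ there are zero-free holomorphic functions $y_n$ near $\overline\Delta$ such that $y_n/c_n\to y$ on $\overline\Delta$ and $f_n/y_n=1+O(\eta_n)$ on $\gamma$.
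\end{lemma}

\begin{proof}
Put $g_n=f_n/c_n$. Let $Y_n$ solve $Y^{(k)}=c_n^{-2}/Y$ with the same initial values as $g_n$ at the given point. By continuous dependence, $Y_n$ exists near $\overline\Delta$ for large $n$ and tends to $y$. By \eqref{ode}, $g_n^{(k)}=c_n^{-2}/g_n+g_n/R_n$. Gronwall's inequality along $\gamma$ gives $g_n-Y_n=O(\eta_n)$. Take $y_n=c_nY_n$.
\end{proof}

Let $W\subset\Omega$ be domains, and let $y$ be holomorphic and zero-free in $W$. We call a disc $B\subset\Omega$ a \emph{disc of continuation} if $B\not\subset W$ and the restriction of $y$ to some component $W'$ of $B\cap W$ extends to a zero-free holomorphic function in $B$.

\begin{lemma}\label{rado}
If $yy^{(k)}=1$ in $W$ and $W\ne\Omega$, then there is a disc of continuation.
\end{lemma}

\begin{proof}
Suppose that $y\to0$ at every point of $\Omega\cap\partial W$. By Rad\'o's theorem \cite[\S3.6]{Ransford}, the extension of $y$ by zero is holomorphic in $\Omega$. It satisfies $yy^{(k)}=1$, so it has no zeros, a contradiction.

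Hence there are $z_n\in W$ tending to a point of $\Omega\cap\partial W$, with $|y(z_n)|$ bounded below. Let $\delta_n={\rm dist}(z_n,\partial W)\to0$ and $W_n=(W-z_n)/\delta_n\supset\D$. By Lemma \ref{normal} with $a=2$, the functions $\delta_n^{-k/2}y(z_n+\delta_nz)$ tend to $\infty$ in $\D$. By Remark \ref{poly} we may divide them by constants $c_n\to\infty$ to obtain functions $Y_n$ tending to a polynomial $p\not\equiv0$ of degree less than $k$. We have $Y_n^{(k)}=c_n^{-2}/Y_n$. So, along any fixed path from $\D$ that avoids the zeros of $p$, the functions $Y_n$ can be continued for large $n$, and the continuations tend to $p$.

Choose $b_n\in\partial W_n$ with $|b_n|=1$, and assume that $b_n\to b$. If $p(b)\ne0$, then a small disc about $b$ yields a disc of continuation for large $n$.

If $p(b)=0$, let $\gamma$ be a small circle about $b$ with no other zero of $p$ on or inside it. It meets $\D$. If $\gamma\subset W_n$ for infinitely many $n$, then $k$ integrations by parts give
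$$0=c_n^2\int_\gamma p'Y_n^{(k)}\,dz=\int_\gamma\frac{p'}{Y_n}\,dz\longrightarrow\int_\gamma\frac{p'}p\,dz\ne0.$$
So for large $n$ we can follow $\gamma$ from a point of $\D$ to a first point outside $W_n$. A small disc about that point yields a disc of continuation.
\end{proof}

\begin{lemma}\label{count}
Let $Z\subset\C$ be finite, $\delta(z)={\rm dist}(z,Z)$ and $m\ge100$. Let $X$ be a measurable set on which $0<\delta\le1$. Suppose that for each $z\in X$ the disc $\D(z,2\delta(z))$ contains $m$ points of $Z$ with mutual distances at least $\delta(z)/(2m+1)$. Then, with an absolute constant $C$,
$$\int_X\delta^{-2}\,dA\le C\,\frac{\log m}m\,\#Z.$$
\end{lemma}

\begin{proof}
Choose $Z_0\subset Z_1\subset\cdots$, where $Z_j$ is a maximal subset of $Z$ with mutual distances at least $2^{-j}$. Let $p$ be the least integer with $2^p\ge4(2m+1)$, and let $X_j=\{z\in X:2^{-j-1}<\delta(z)\le2^{-j}\}$.

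For $z\in X_j$, each of the $m$ points is within $2^{-j-p}$ of a point of $Z_{j+p}$, and these points of $Z_{j+p}$ are distinct. They lie in $\D(z,3\cdot2^{-j})$, which contains at most $49$ points of $Z_j$. Integration over $z$ gives
$$(m-49)\,{\rm area}(X_j)\le9\pi4^{-j}\,\#(Z_{j+p}\setminus Z_j).$$
Multiply by $4^{j+1}$, sum over $j$, and use $\sum_j\#(Z_{j+p}\setminus Z_j)\le p\,\#Z$.
\end{proof}

\section{Proof of main results}

\subsection{Proof of Theorem \ref{local}}

In Steps 1--5 we make an additional assumption, which is removed in Step 6:
\begin{equation}\label{extra}
\text{there is a disc in $\Omega$ on which $v>0$ and the $R_n$ have no zeros.}
\end{equation}

\medskip\noindent{\bf Step 1. The domain of convergence.}
In the disc \eqref{extra} we have $R_n\to\infty$, and the $f_n$ form a normal family by Lemma \ref{normal}. Pass to a convergent subsequence. If its limit $y$ is finite, then $yy^{(k)}=1$, and we put $c_n=1$. Otherwise $f_n^{(k)}/f_n\to0$ by \eqref{ode}, and Remark \ref{poly} gives a further subsequence, constants $c_n\to\infty$ and a polynomial $y$ with $f_n/c_n\to y$. In both cases $yy^{(k)}=\lambda=\lim c_n^{-2}$.

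Fix this subsequence. Consider the points having a neighbourhood in which $v>0$ and $R_n\ne0$ for all large $n$. Let $W$ be the component of this open set that contains the disc. By the same reasoning and the identity theorem, $f_n/c_n$ converges locally uniformly in $W$ to a zero-free function, still denoted by $y$. Also, $v$ is harmonic in $W$.

It suffices to show that there is no disc of continuation. Indeed, if $\lambda=1$, then $W=\Omega$ by Lemma \ref{rado}. If $\lambda=0$, then every point of $\Omega\cap\partial W$ is a zero of $y$, so $W=\Omega\setminus y^{-1}(0)$. The function $v$ is bounded near these finitely many zeros, so it is harmonic and positive in all of $\Omega$.

Suppose, then, that $B$ is a disc of continuation, with component $W'$. From now on $y$ denotes the extension from $W'$ to $B$.

\medskip\noindent{\bf Step 2. We have $v\le0$ on $B\cap\partial W'$.}
Suppose that $\zeta\in B\cap\partial W'$ and $\alpha=v(\zeta)>0$. Since $\zeta\notin W$, along a subsequence the $R_n$ have zeros tending to $\zeta$. By Lemma \ref{sub}(b) and Fubini's theorem, a further subsequence of $t_n^{-1}\log|R_n|$ converges in $W^{1,1}$, and hence uniformly, on almost every small circle about $\zeta$. By Lemma \ref{sub}(c) and upper semicontinuity, we can choose such a circle $\gamma\subset B$ which meets $W'$ and on which
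$$0.8\,\alpha t_n\le\log|R_n|\le1.2\,\alpha t_n$$
for large $n$. Take $y_n$ from Lemma \ref{compare}, and put
\begin{equation}\label{Psi}
\Psi_n=G_n\Bigl(\frac{f_n}{y_n}-1\Bigr)^2.
\end{equation}
This function is holomorphic on and inside $\gamma$, because $G_n$, $f_nG_n$ and $f_n^2G_n$ are. On $\gamma$ we have $|G_n|=|R_n|/|f_n|^2=O(e^{1.2\alpha t_n})$ and $f_n/y_n-1=O(e^{-0.8\alpha t_n})$. So $\Psi_n\to0$ on $\gamma$, and hence inside it.

At a zero of $f_n$ we have $\Psi_n=-1$. Therefore $f_n$ has no zeros inside $\gamma$ for large $n$. By the argument principle for $f_n/y_n$, it has no poles there either. Thus $R_n$ has no zeros inside $\gamma$, a contradiction.

\medskip\noindent{\bf Step 3. Short curves along which $F_n$ becomes large.}
Let $v^*=v$ in $W'$ and $v^*=0$ in $B\setminus W'$. By Step 2, $v^*$ is continuous and subharmonic. It is nonnegative, vanishes somewhere and is not identically zero, so it is not harmonic. Choose $\zeta$ in the support of $\Delta v^*$. Put $B_j=\D(\zeta,jb)$, where $0<b<1$ and $\overline{B_6}\subset B$.

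If $\varepsilon>0$ is not a critical value of $v$ in $W'$, then $\Delta(v^*-\varepsilon)^+$ is the measure $|\nabla v|\,|dz|$ on the curve $\{v^*=\varepsilon\}$. These measures tend weakly to $\Delta v^*$ as $\varepsilon\to0$. So there is $\mu>0$ such that, for every small noncritical $\varepsilon$, the curve contains a finite union $J\subset B_1$ of disjoint compact arcs with $\int_J|\nabla v|\,|dz|>2\mu$. We fix $\varepsilon$ below.

We now drop the index $n$, take $n$ large, and put
$$g=f/c,\qquad H=c^2G=R/g^2,\qquad \tau=\log t.$$
In $W'$ we have $t^{-1}\log|H|\to v$ locally uniformly. Hence there are arcs tending to $J$ on which $|H|=e^{\varepsilon t}$, and along which $\arg H$ has total variation at least $2\mu t$. Parametrize these arcs by the variation $\theta$ of $\arg H$.

From the point with parameter $\theta$, follow the curve $\Gamma_\theta$ on which $\arg H$ is constant and $s=\log|H|$ decreases, for as long as it stays in $B_3$. Discard the finitely many $\theta$ for which it runs into a critical point of $G$ other than a zero. The other curves are disjoint, and each of them can end inside $B_3$ only at a zero of $G$. In the coordinates $(s,\theta)$ we have $|dz|=|G/G'|\,|ds|$ and $dA=|G/G'|^2\,ds\,d\theta$. So, for Borel functions $\phi\ge0$,
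\begin{equation}\label{coarea}
\int d\theta\int_{\Gamma_\theta}\phi\,|dz|\le\int_{B_3}\phi\,\Bigl|\frac{G'}G\Bigr|\,dA.
\end{equation}
Take $\phi=|G/G'|$. We obtain a set $\Theta$ of measure at least $\mu t$ such that
$$\int_{\Gamma_\theta}|G/G'|^2\,|ds|\le A/t\qquad(\theta\in\Theta),$$
where $A=9\pi b^2/\mu$ does not depend on $\varepsilon$.

For $\theta\in\Theta$, let $\Gamma'_\theta$ be the part of $\Gamma_\theta$ on which $|H|\ge1/\tau$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{short}
{\rm length}(\Gamma_\theta')\le\sqrt{2A\varepsilon},\qquad
\int_{\Gamma'_\theta}\frac{|dz|}{|H|}\le\tau\sqrt{A/t}\to0.
\end{equation}
If $\varepsilon$ is small, then $\Gamma'_\theta\subset B_2$, and it ends at a point $z_\theta$ where $|H|=1/\tau$.

Let $m_0=\min_{\overline{B_3}}|y|>0$. At the initial point of $\Gamma'_\theta$, the values $g,\dots,g^{(k-1)}$ differ by $o(1)$ from those of $y$, which are bounded on $\overline{B_3}$. Moreover,
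$$gg^{(k)}=c^{-2}+1/H.$$
As long as $|g|\ge m_0/2$, it follows from \eqref{short} that $\int|g^{(k)}|\,|dz|=O(\sqrt\varepsilon)+o(1)$. Integrating repeatedly, we see that $g$ changes by $O(\sqrt\varepsilon)+o(1)$, with constants independent of $\varepsilon$. Fix $\varepsilon$ so small that this change is less than $m_0/4$. Then $|g|$ stays between two positive constants on all of $\Gamma'_\theta$. Consequently, with a constant $C_1$,
\begin{equation}\label{start}
|F(z_\theta)-1|=c^2\tau\ge\tau,\qquad \frac1{C_1\tau}\le|R(z_\theta)|\le\frac{C_1}\tau\qquad(\theta\in\Theta).
\end{equation}

\medskip\noindent{\bf Step 4. A small exceptional set.}
The $L^1_{\rm loc}$ convergence shows that $\log|R|\le O(t)$ in $B_6$ and that $R$ has $O(t)$ zeros there. Choose a circle about $\zeta$, with radius between $5b$ and $5.5b$, whose distance from these zeros is at least a constant multiple of $1/t$. By Lemma \ref{normal}, at each point of this circle either $|G|\le2$ or $|f|^{-2}=O(t^k)$. Since $G=R/f^2$, the maximum principle gives $\log|G|\le O(t)$ in $B_5$.

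Choose $w\in\{2,3\}$ with $|G(\zeta)-1/(w-1)|\ge1/4$; we may assume that $w$ does not depend on $n$. By Jensen's formula, the set $Z=\{z\in B_4:F(z)=w\}$ has $O(t)$ points. Put
$$\delta(z)=\min\{{\rm dist}(z,Z),\,t^{-1/4}\},\qquad \kappa=\frac{\delta^k}{|R|},\qquad
X=\{z\in B_3:|F-1|\ge\tau,\ \kappa\le1\}.$$
Apply Lemma \ref{est} to the functions rescaled at points $z\in X$ with $\rho=\delta(z)$. It gives a constant $C_0$ such that, for all large $n$,
\begin{equation}\label{onX}
\Bigl|\frac{f'}f\Bigr|\le\frac{C_0}\delta,\qquad\Bigl|\frac{R'}R\Bigr|\le\frac{C_0}{\kappa\delta}\qquad\text{on }X.
\end{equation}
We claim that
\begin{equation}\label{rare}
\int_X\delta^{-2}\,dA=o(t).
\end{equation}
The points with $\delta=t^{-1/4}$ contribute $O(t^{1/2})$. For any other $z\in X$, let $z^*$ be a nearest point of $Z$. Fix $m\ge100$, and put $h=\delta(z)/(2m+1)$. We show that, for large $n$ and all such $z$, each annulus
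$$2jh<|z'-z^*|<(2j+1)h,\qquad j=1,\dots,m,$$
contains a point of $Z$.

If this fails along a subsequence, rescale at $z$ with $\rho=\delta(z)$. We may assume that $j$ is fixed and that the rescaled points $z^*$ converge. The limiting annulus meets $\D$, and the rescaled $F$ form a normal family in the union of the two. They tend to $\infty$ in $\D$ by Lemma \ref{est}, and hence in the annulus. So $G\to0$ on a circle surrounding $z^*$. The maximum principle then contradicts $G(z^*)=1/(w-1)$.

Lemma \ref{count} now bounds the remaining part of the integral by $O(t\,m^{-1}\log m)$, with a constant independent of $m$. As $m$ is arbitrary, \eqref{rare} follows.

\medskip\noindent{\bf Step 5. The contradiction.}
Let $K=4C_0+2k$ and $X'=\{z\in X:|G'/G|\le K/\delta\}$. By \eqref{coarea} and \eqref{rare},
$$\int_\Theta d\theta\int_{\Gamma_\theta\cap X'}\frac{|dz|}\delta\le K\int_X\delta^{-2}\,dA=o(t).$$
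Since $\Theta$ has measure at least $\mu t$, we can choose $\theta\in\Theta$ with
\begin{equation}\label{slow}
\int_{\Gamma_\theta\cap X'}\frac{|dz|}\delta=o(1).
\end{equation}
By \eqref{start}, $\kappa(z_\theta)\le C_1\tau t^{-k/4}<1/2$. Follow $\Gamma_\theta$ beyond $z_\theta$ for as long as $\kappa\le1$. This arc lies in $X$, because $|F-1|$ increases along it. Let $\sigma$ be arc length measured from $z_\theta$, and let $\beta(\sigma)$ be $K$ times the integral of $1/\delta$ over the part of the arc up to $\sigma$ that lies in $X'$. By \eqref{slow}, $\beta=o(1)$.

From $R=f^2G$ and \eqref{onX} we get, almost everywhere on the arc,
$$\frac{d}{d\sigma}\log|R|\le\frac{2C_0}\delta-\Bigl|\frac{G'}G\Bigr|\le-\frac{2k}\delta+\frac{d\beta}{d\sigma}.$$
In particular $|R|\le2C_1/\tau$ on the arc. As $\delta$ is $1$-Lipschitz, we also get $\frac d{d\sigma}\log(\kappa e^\beta)\ge k/\delta$. Therefore
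$$\frac d{d\sigma}(\kappa e^\beta)^{1/k}\ge\frac{\kappa^{1/k}}\delta=|R|^{-1/k}\ge\Bigl(\frac\tau{2C_1}\Bigr)^{1/k}.$$
Since $\kappa e^\beta\le2$, the arc has length $O(\tau^{-1/k})$, so it does not reach $\partial B_3$. It cannot end at a zero of $G$, because there $R=0$ and $\delta>0$. Hence $\kappa$ reaches the value $1$.

Take a subarc on which $1/2\le\kappa\le1$ and $\kappa$ passes from $1/2$ to $1$. On it \eqref{onX} gives $|R'/R|\le2C_0/\delta$, and so $|G'/G|\le4C_0/\delta$. Thus the subarc lies in $X'$, and
$$\log2\le(k+2C_0)\int_{\Gamma_\theta\cap X'}\frac{|dz|}\delta.$$
This contradicts \eqref{slow}, and proves the theorem under the assumption \eqref{extra}.

\medskip\noindent{\bf Step 6. The assumption \eqref{extra} holds along a subsequence.}
We may suppose that $v(0)>\alpha>0$ and $\overline{\D(0,2r)}\subset\Omega$. The set
$$S_n=\{|z|\le r:\log|R_n(z)|\ge\alpha t_n\}$$
contains points tending to $0$. Let $\delta_n(z)$ be the minimum of $r$ and the distance from $z$ to the zeros of $R_n$. If $\sup_{S_n}\delta_n$ does not tend to $0$, then \eqref{extra} holds along a subsequence. Suppose that it does tend to $0$.

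Start from a point $z\in S_n$ near $0$. As long as there is $z'\in S_n$ with
\begin{equation}\label{move}
|z'-z|\le\delta_n(z)^{1/2},\qquad\delta_n(z')\ge2\delta_n(z),
\end{equation}
replace $z$ by $z'$. The process stops at a point $z_n$, and $z_n\to0$. Rescale $f_n$ at $z_n$ with $\rho_n=\delta_n(z_n)$, and mark the new functions with hats.

Put $\hat t_n=\log|\hat R_n(0)|\ge\alpha t_n+k\log(1/\rho_n)$. Then $\log|\hat R_n|\le O(\hat t_n)$ on discs that exhaust $\C$, and $\hat R_n$ has no zeros in $\D$. By Lemma \ref{sub}, a subsequence of $\hat t_n^{-1}\log|\hat R_n|$ converges to a subharmonic function which is harmonic in $\D$ and equals $1$ at $0$. So \eqref{extra} holds for this sequence.

By Steps 1--5 with $\Omega=\C$, the zeros of $\hat R_n$ accumulate only at a finite set, along a further subsequence. Choose $N>3$ such that this set lies in $\D(0,N-3)$. By the maximum principle there is $\zeta_n$ with $|\zeta_n|=N$ and $|\hat R_n(\zeta_n)|\ge|\hat R_n(0)|$. For large $n$, the point $z'=z_n+\rho_n\zeta_n$ lies in $S_n$ and satisfies \eqref{move} with $z=z_n$. This contradiction completes the proof. \qed

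\subsection{Proof of Theorem \ref{main}}\label{sec-main}

Dividing $f$ by $\sqrt a$, we may take $a=1$. Suppose that $F-1$ has only finitely many zeros. Let $P$ be a polynomial with the same zeros, counted with multiplicity. Then $PG$, $PfG$ and $PR$ are entire.

The poles of $f^{(k)}/f$ have order at most $k$ and are zeros of $R$. By \eqref{ode}, $f^{-2}=f^{(k)}/f-1/R$. The lemma on the logarithmic derivative therefore gives
\begin{equation}\label{char}
2T(r,f)\le(k+1)T(r,R)+S(r,f).
\end{equation}
In particular, $R$ is transcendental. Let $M(z,\rho)$ be the maximum of $\log^+|PR|$ on $\overline{\D(z,\rho)}$, and put $M(r)=M(0,r)$. Then $M(r)/\log r\to\infty$. We first show that
\begin{equation}\label{slowgrowth}
M(2r)/M(r)\to1\qquad(r\to\infty).
\end{equation}

Suppose instead that $M(2r_n)\ge(1+\varepsilon)M(r_n)$ for some $\varepsilon>0$ and $r_n\to\infty$. Fix an integer $K>2$ with $(K+2)/(K-2)<1+\varepsilon$, and put $A=2(1+\varepsilon)^{2K}$. Call a pair $(z,\rho)$ \emph{steep} if $M(z,2\rho)\ge(1+\varepsilon)M(z,\rho)$.

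If $M(z,K\rho)>AM(z,2\rho)$, then there is a steep pair $(z',\rho/2)$ with
$$|z'-z|\le K\rho,\qquad M(z',\rho)\ge2M(z,2\rho).$$
To see this, take equally spaced points $z=z_0,\dots,z_{2K}$ on a segment ending where $M(z,K\rho)$ is attained. Put $m_i=M(z_i,\rho/2)$, so that $m_{i+1}\le M(z_i,\rho)$. If no $z_i$ could serve as $z'$, we would have $m_{i+1}\le\max\{2M(z,2\rho),(1+\varepsilon)m_i\}$ for every $i$. This would give $m_{2K}\le AM(z,2\rho)$, which is false.

Start from $(0,r_n)$ and repeat this replacement as long as possible. The centres stay in $|z|\le2Kr_n$, so the process stops, say after $j$ steps. It yields a steep pair $(a_n,\rho_n)$ with
$$\rho_n=2^{-j}r_n,\qquad t_n:=M(a_n,2\rho_n)\ge2^jM(r_n),\qquad M(a_n,K\rho_n)\le At_n.$$
In particular, $\log r_n+|\log\rho_n|=o(t_n)$. By Lemma \ref{sub}, a subsequence of $t_n^{-1}\log|(PR)(a_n+\rho_nz)|$ converges to a subharmonic function $v$ in $\D(0,K)$ with
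\begin{equation}\label{steep}
\max_{|z|\le2}v\ge1,\qquad v(0)\le\frac1{1+\varepsilon}.
\end{equation}
We may assume that the rescaled zeros of $P$ converge on the sphere. Let $\Omega$ be $\D(0,K)$ with their limits removed. For the functions $f_n$ rescaled at $a_n$ with $\rho=\rho_n$, we have $t_n^{-1}\log|R_n|\to v$ in $\Omega$. By Theorem \ref{local}, $v$ is positive and harmonic in $\Omega$. It is locally bounded above in $\D(0,K)$, so it is positive and harmonic there too. Harnack's inequality and the choice of $K$ now contradict \eqref{steep}. This proves \eqref{slowgrowth}.

By \eqref{slowgrowth} and \eqref{char}, the functions $R$, $f$ and $G$ have order zero. If $G$ were rational, then $f$ would have finitely many zeros and poles, and would be rational. So $G$ is transcendental. Put $M_1(r)=\max_{|z|=r}\log|PG|$. Since $G$ has order zero, there are $r_n\to\infty$ with $M_1(nr_n)\le(1+1/n)M_1(r_n)$.

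Now let $f_n(z)=r_n^{-k/2}f(r_nz)$. Then
\begin{equation}\label{ones}
\frac{\log|R_n|}{M(r_n)}\to1,\qquad\frac{\log|G_n|}{M_1(r_n)}\to1\qquad\text{in }L^1_{\rm loc}(\C\setminus\{0\}).
\end{equation}
Indeed, by Lemma \ref{sub}, every subharmonic limit of either sequence is at most $1$ and attains the value $1$ on the unit circle. Apply Theorem \ref{local} with $\Omega=\C\setminus\{0\}$.

In case (i), Lemma \ref{normal} with $a=2$ gives $|y(z)|\ge c|z|^{k/2}$. So $1/y$ is rational, with no zeros or poles in $\Omega$, and $y$ is a constant multiple of $z^j$ for some integer $j$. The equation $yy^{(k)}=1$ forces $2j=k$. But then $y^{(k)}=0$, which is absurd.

Thus case (ii) holds. On compact subsets of $\Omega\setminus y^{-1}(0)$, the functions $G_n$ and $R_n$ have no zeros for large $n$. The convergence in \eqref{ones} is therefore uniform on such sets, and $F_n\to1$ there. For a circle $\gamma$ about $0$ enclosing all zeros of $y$, we obtain
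$$0=c_n\int_\gamma y'f_n^{(k)}\,dz=\int_\gamma\frac{y'F_n}{f_n/c_n}\,dz\longrightarrow2\pi i\deg y.$$
So $y$ is a nonzero constant.

Take $y_n$ from Lemma \ref{compare} for the unit circle, and define $\Psi_n$ by \eqref{Psi}. On the unit circle,
$$f_n/y_n-1=O\bigl(\max|1/R_n|\bigr)=O\bigl(\max|1/G_n|\bigr).$$
The function $P(r_nz)\Psi_n(z)$ is holomorphic in $\overline\D$. By \eqref{ones}, its modulus on the unit circle is at most $\exp\bigl((-1+o(1))M_1(r_n)\bigr)$, which tends to $0$. If $f(z_0)=0$, its value at $z_0/r_n$ is $-P(z_0)\ne0$, contrary to the maximum principle.

Hence $f$ has no zeros. By the argument principle for $f_n/y_n$, it has no poles. A zero-free entire function of order zero is constant, and this contradiction proves Theorem \ref{main}. \qed

\subsection{Examples}

The first two examples show the limits of Theorem \ref{main}. The other two show that both alternatives of Theorem \ref{local} occur.

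\begin{example}
For $f(z)=e^z$, the product $ff^{(k)}=e^{2z}$ omits $0$. So the condition $a\neq0$ is necessary.
\end{example}

\begin{example}
For $f(z)=\sin z$ we have $ff''+1=\cos^2z$. So all the zeros given by Theorem \ref{main} may be multiple.
\end{example}

\begin{example}
Let $y$ be a local solution of $yy^{(k)}=1$ near $0$. In a small disc about $0$, let $f_n$ solve $ff^{(k)}=1+e^{n(z-1)}$ with the same initial values as $y$. Then $f_n\to y$ and $R_n=f_n^2e^{n(1-z)}$. This is case (i), with $t_n=n$ and $v=1-{\rm Re}\,z$.
\end{example}

\begin{example}
The functions $f_n(z)=nz$ belong to $\F(\C)$, and $R_n=-n^2z^2$. This is case (ii), with $t_n=\log n$, $v=2$ and $y=z$. In particular $\F(\D)$ is not normal, although Theorem \ref{main} holds.
\end{example}

\end{document}
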